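\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\CU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Contact instantons of finite $\pi$-energy]{Contact instantons of finite $\pi$-energy: linear a priori estimates and asymptotic convergence with arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

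\begin{abstract}
Oh and Wang proved that a contact instanton on a half cylinder with finite $\pi$-energy and bounded derivative converges along subsequences to spiraling instantons. We extend their theorem to all instantons of finite $\pi$-energy. The failure of the derivative bound is measured by a single entire function, which vanishes unless the lengths of the loops grow at least like $e^{2\pi\tau}$. When it vanishes, we study convergence without passing to subsequences, for every value of the asymptotic charge $Q$. If the asymptotic action is nonzero, convergence holds for Morse--Bott orbits and for real analytic contact forms. If the action is zero, exponential convergence holds for every contact form in dimension three. In higher dimensions it holds when $|Q|\Lambda<4\pi$, where $\Lambda$ is the growth rate of the linearized Reeb flow, and this inequality is sharp.
\end{abstract}

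\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\lambda,J)$ be a contact triad, with $M$ closed and of dimension $2n+1$. Thus $\lambda$ is a contact form and $J$ is a $d\lambda$-compatible complex structure on $\xi=\ker\lambda$. We write $X$ for the Reeb vector field, $\phi^s$ for its flow and $\Pi:TM\to\xi$ for the projection along $X$, and we put $JX=0$. Lengths are measured in the triad metric $d\lambda(\cdot,J\cdot)+\lambda\otimes\lambda$. A \emph{Reeb trajectory} is a curve $\gamma:\R\to M$ with $\dot\gamma=X(\gamma)$.

\begin{defn}[Contact Instanton \cite{OW1}]
A smooth map $w$ from a Riemann surface $(\dot\Sigma,j)$ to $M$ is a \emph{contact instanton} if
$$
\delbar^\pi w=0,\qquad d(w^*\lambda\circ j)=0,
$$
where $\delbar^\pi w$ is the antilinear part of $d^\pi w=\Pi\,dw$. Its \emph{$\pi$-energy} is $E^\pi(w)=\frac12\int|d^\pi w|^2$. It is \emph{massless} if $E^\pi(w)=0$.
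\end{defn}

In a conformal coordinate $z=\tau+it$, the derivative of $w$ is determined by
$$
\zeta=\Pi w_\tau,\qquad \alpha=\lambda(w_t)+i\lambda(w_\tau).
$$
For example, if $F$ is holomorphic and $\gamma$ is a Reeb trajectory, then $\gamma(\Im F)$ is a massless instanton with $\alpha=F'$.

The a priori estimates of Oh and Wang \cite{OW1} start from the $L^4$-norm of $dw$. Below the bubbling threshold, our first result needs only the $L^1$-norm of the Reeb component. Let $T_\lambda\in(0,\infty]$ be the infimum of the positive periods of closed Reeb orbits.

\begin{thm}[Linear A Priori Estimate]\label{thm:apriori}
Let $0<E_0<T_\lambda$ and $k\ge0$. There is a constant $C_k$, depending only on $k$, $E_0$ and the triad, such that every contact instanton on a disc $D_r(z_0)\subset\C$ with $E^\pi(w)\le E_0$ satisfies
$$
r^{k+1}|\nabla^k dw(z_0)|\le C_kN(1+N)^k,\qquad
N=\frac1r\int_{D_r(z_0)}|w^*\lambda|+E^\pi(w)^{1/2}.
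$$
\end{thm}

The gradient bound is linear in $N$, which is optimal in view of the maps $\gamma(ct)$, $c\in\R$.

We now turn to punctures. Let $S^1=\R/\Z$.

\begin{hypo}\label{hypo}
The map $w:[0,\infty)\times S^1\to M$ is a contact instanton with $E^\pi(w)<\infty$.
\end{hypo}

The \emph{asymptotic action} and \emph{asymptotic charge} of $w$ are
$$
T=E^\pi(w)+\int_{\{0\}\times S^1}w^*\lambda,\qquad
Q=\int_{\{0\}\times S^1}w^*\lambda\circ j.
$$
The asymptotic theorem of \cite{OW1} assumes in addition that $dw$ is bounded. It states that every sequence $s_k\to\infty$ has a subsequence along which $w(s_k+\tau,t)$ converges to $\gamma(-Q\tau+Tt)$ for some Reeb trajectory $\gamma$. We call any such $\gamma$ a \emph{limit trajectory} of $w$. We first remove the derivative bound.

\begin{thm}[Principal Part]\label{thm:principal}
Assume Hypothesis \ref{hypo}. There is a unique entire function $P$ with $P(0)=0$ such that
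$$
h(z)=T-iQ+P(e^{2\pi z})\quad\text{satisfies}\quad
\lim_{s\to\infty}\int_{[s,s+1]\times S^1}|\alpha-h|=0.
$$
It has the following properties.
\begin{enumerate}
\item Let $\Re z_k\to\infty$ and $0<r_k\le1$. Suppose that $h_k(z)=r_kh(z_k+r_kz)$ is locally uniformly bounded on a simply connected domain $U\subset\C$. Then along a subsequence $w(z_k+r_kz)$ converges in $C^\infty_{\rm loc}(U)$ to a massless instanton $\gamma(\Im F)$, where $F'=\lim h_k$.
\item The following three conditions are equivalent:
$$
P=0;\qquad \|dw\|_{C^0}<\infty;\qquad
\liminf_{\tau\to\infty}e^{-2\pi\tau}\int_{S^1}|\lambda(w_t)|\,dt=0.
$$
\end{enumerate}
\end{thm}

The theorem of Oh and Wang is the case $P=0$, $r_k=1$. Every $P$ occurs, as one sees from $\gamma(\Im F)$ with $F'=P(e^{2\pi z})$. A linear $P$ shows that the growth condition in (2) is sharp. We call the puncture \emph{regular} if $P=0$.

Next we remove the subsequences at regular punctures. Fix an embedding $M\subset\R^d$. We write $u=O_\infty(\rho(\tau))$ if $u$ and each of its partial derivatives are $O(\rho(\tau))$ as $\tau\to\infty$, uniformly in $t$. Periods of closed orbits may be negative and need not be minimal. A closed orbit of period $T$ is \emph{Morse--Bott} if, near the orbit, the fixed points of the corresponding return map $\psi$ form a submanifold with tangent spaces $\ker(d\psi-\mathrm{id})$. Nondegenerate orbits are included.

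\begin{thm}[Convergence for Nonzero Action]\label{thm:nonzero}
Assume Hypothesis \ref{hypo}, with a regular puncture, $T\ne0$ and $Q$ arbitrary. Let $\gamma$ be a limit trajectory.
\begin{enumerate}
\item If $\gamma$ is Morse--Bott, there are $c\in\R$ and $\delta>0$ such that
$$
w(\tau,t)-\gamma(c-Q\tau+Tt)=O_\infty(e^{-\delta\tau}).
$$
\item If $\lambda$ is real analytic near $\gamma$, the same holds with $O_\infty(\tau^{-\delta})$. Here $\gamma$ may be arbitrarily degenerate and $J$ need only be smooth.
\end{enumerate}
\end{thm}

When $T=0$ the limit trajectories need not be closed, and the Reeb flow near them may be chaotic. Put
$$
\Lambda=\limsup_{|s|\to\infty}\frac1{|s|}\log\max_M|d\phi^s|.
$$

\begin{thm}[Convergence for Zero Action]\label{thm:zero}
Assume Hypothesis \ref{hypo}, with a regular puncture and $T=0$. Then
\begin{equation}\label{eq:decay}
w_t=O_\infty(e^{-2\pi\tau}),\qquad w_\tau+QX(w)=O_\infty(e^{-2\pi\tau}).
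\end{equation}
If $\dim M=3$, or if $|Q|\Lambda<4\pi$, there is a Reeb trajectory $\gamma$ such that
\begin{equation}\label{eq:shadow}
w(\tau,t)-\gamma(-Q\tau)=O_\infty(e^{-2\pi\tau}).
\end{equation}
\end{thm}

The rate is attained by $\gamma(-Q\tau+\Im e^{-2\pi z})$. In dimension three nothing is assumed about the Reeb flow or the charge. In every higher dimension the inequality cannot be relaxed, even to $|Q|\Lambda\le4\pi$.

\begin{thm}[Sharpness]\label{thm:sharp}
For each $n\ge2$ there is a closed contact triad of dimension $2n+1$ with $\Lambda=1$ and the following property. For every $Q$ with $|Q|\ge4\pi$ there is a contact instanton $w$ satisfying Hypothesis \ref{hypo}, with bounded derivative, action $0$ and charge $Q$, such that no Reeb trajectory $\gamma$ satisfies $\dist(w(\tau,0),\gamma(\R))\to0$.
\end{thm}

We now compare these results with earlier work. For $Q=0$ and $T\neq0$, subsequence convergence goes back to Hofer \cite{Ho}. Exponential convergence is due to Hofer--Wysocki--Zehnder \cite{HWZ} for nondegenerate orbits and to Bourgeois \cite{Bo} for Morse--Bott forms. The corresponding theorem for contact instantons is proved in \cite{OW2}. It assumes bounded derivative, $T\ne0$, $Q=0$, constant rank of $d\lambda$ on the locus of closed orbits, and a $J$ adapted to that locus. Siefring \cite{Sie} showed that limits need not be unique for smooth degenerate forms. Some assumption on $\gamma$ is therefore necessary in Theorem \ref{thm:nonzero}, and also in the exponential convergence statement in the introduction of \cite{OW1}.

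Oh \cite{Oh} and Oh--Savelyev \cite{OS} obtain gradient bounds below the threshold $T_\lambda$ from a bound on a Hofer-type energy, with an unspecified dependence on that bound. They also prove removability of punctures with $T=Q=0$. Punctures with $T=0\ne Q$ are called \emph{adiabatic} in \cite{Oh}. Doicu--Fuchs \cite{DF} study the related problem of sequences of long finite cylinders. To our knowledge, only subsequence convergence was previously known at a puncture with $Q\ne0$. At punctures that are not regular, we claim no convergence beyond Theorem \ref{thm:principal}.

Several of our tools are borrowed. Deriving decay from an isoperimetric inequality for the action is standard \cite[Chapter 4]{MS}. The finite length argument in Section \ref{sec:nonzero} is that of {\L}ojasiewicz \cite{Lo} and Simon \cite{Sim}, and Solomon--Verbitsky \cite{SV} proved a Lagrangian analogue of Proposition \ref{prop:loj}. Subsection \ref{subsec:slow} ends with a standard shadowing argument, compare \cite{BH}. Subsection \ref{subsec:three} combines positivity of intersections with reasoning in the spirit of Wa\.zewski's principle. The reduction to an ODE on a prequantization space in Section \ref{sec:example} follows the example of \cite{Bo,Sie}, although the symmetry and the cause of nonconvergence are different.

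\section{Review of contact instantons}

We write $D_r=D_r(0)$, and $C$ denotes a constant that may change from line to line. Let $\nabla$ be the contact triad connection and $\nabla^\pi$ the induced Hermitian connection on $\xi$, as in \cite{OW1}.

The instanton equations say that $\Pi w_t=J\zeta$ and $\del_\tau\lambda(w_\tau)+\del_t\lambda(w_t)=0$. Hence
\begin{equation}\label{eq:alpha}
|dw|^2=2|\zeta|^2+|\alpha|^2,\qquad w^*d\lambda=|\zeta|^2d\tau\wedge dt,\qquad
\frac{\del\alpha}{\del\bar z}=\frac12|\zeta|^2.
\end{equation}
The last identity is also used in \cite{OK}. The fundamental equation \cite[Corollary 4.3]{OW1} has the form
\begin{equation}\label{eq:zeta}
\nabla^\pi_\tau\zeta+J\nabla^\pi_t\zeta+B(w,\alpha)\zeta=0,
\end{equation}
where $B$ is a smooth endomorphism of $\xi$ depending real linearly on $\alpha$. We use two further results of that paper.

\begin{thm}[{\cite[Theorems 5.4 and 6.4]{OW1}}]\label{thm:OW}
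\begin{enumerate}
\item If a contact instanton satisfies $|dw|\le K$ on $D_r$, and $r'<r$, then $|\nabla^kdw|$ is bounded on $D_{r'}$ in terms of $k,K,r,r'$ and the triad.
\item Assume Hypothesis \ref{hypo} and let $dw$ be bounded. Every sequence $s_k\to\infty$ has a subsequence along which $w(s_k+\tau,t)\to\gamma(-Q\tau+Tt)$ in $C^\infty_{\rm loc}$, for some Reeb trajectory $\gamma$. If $T\ne0$, then $\gamma$ is closed of period $T$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:linear}
Let $w$ be a contact instanton on $D_r$ with $|dw|\le K$, let $h$ be holomorphic on $D_r$, and let $r'<r$. Then
\begin{align*}
\|\zeta\|_{C^k(D_{r'})}&\le C\|\zeta\|_{L^2(D_r)},\\
\|\alpha-h\|_{C^k(D_{r'})}&\le C\big(\|\alpha-h\|_{L^1(D_r)}+\|\zeta\|^2_{L^2(D_r)}\big),
\end{align*}
where $C$ depends only on $k,K,r,r'$ and the triad.
\end{lem}

\begin{proof}
Trivialize $w^*\xi$ by radial parallel transport. By Theorem \ref{thm:OW}(1), equation \eqref{eq:zeta} becomes a linear Cauchy--Riemann system whose coefficients have bounded derivatives of all orders on smaller discs. The first inequality is the interior estimate for this system. The second follows from the first, used on an intermediate disc, and the interior estimate for $\del_{\bar z}(\alpha-h)=\frac12|\zeta|^2$.
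\end{proof}

We will also use flow boxes. For $p\in M$ and $y\in\xi_p$ put $\Phi_p(s,y)=\phi^s(\exp_py)$. By compactness there is $\delta_0>0$ such that every $\Phi_p$ is a chart on $\{|s|<\delta_0,\ |y|<\delta_0\}$, with bounds on the derivatives of $\Phi_p^{\pm1}$ that are independent of $p$. Since the flow preserves $\lambda$,
\begin{equation}\label{eq:box}
\Phi_p^*\lambda=ds+\lambda_p,\qquad \lambda_p:=(\exp_p|_{\xi_p})^*\lambda.
\end{equation}
Let $\pr_p$ be the $y$-coordinate of this chart. Its differential annihilates $X$ and equals $\Pi$ at $p$.

\section{Linear a priori estimates}

In this section we prove Theorem \ref{thm:apriori}. By scaling we may work on $D_1$. Put $E=E^\pi(w)$ and $L=\int_{D_1}|\alpha|$, which we may assume finite.

\begin{lem}\label{lem:morrey}
For every disc $D_\rho(z)\subset D_{3/4}$,
$$
\int_{D_\rho(z)}|\alpha|\le\rho E+16\rho^2(L+E).
$$
\end{lem}

\begin{proof}
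Let $\beta$ be the convolution of $1/(2\pi z)$ with $|\zeta|^2$, extended by zero. The integral of $1/|z|$ over any disc of radius $\rho$ is at most $2\pi\rho$, so the integral of $|\beta|$ over such a disc is at most $\rho E$. By \eqref{eq:alpha}, $\alpha-\beta$ is holomorphic on $D_1$, and its $L^1$-norm is at most $L+E$. The mean value property gives $|\alpha-\beta|\le\frac{16}\pi(L+E)$ on $D_{3/4}$.
\end{proof}

\begin{prop}\label{prop:gradient}
For $0<E_0<T_\lambda$ there is $C$ such that $\sup_{D_{1/2}}|dw|\le C(1+L)$ whenever $E\le E_0$.
\end{prop}

\begin{proof}
Suppose this fails for some $E_0$, and choose $w_k$ with $\sup_{D_{1/2}}|dw_k|/(1+L_k)\to\infty$. Let $z_k$ maximize $(\frac34-|z|)|dw_k(z)|$ on $\overline D_{3/4}$. Put $d_k=\frac34-|z_k|$ and $R_k=|dw_k(z_k)|$, so that $d_kR_k/(1+L_k)\to\infty$. The maps $w_k(z_k+z/R_k)$ have derivative at most $2$ on $D_{d_kR_k/2}$. By Theorem \ref{thm:OW}(1), a subsequence converges in $C^\infty_{\rm loc}$ to a contact instanton $v:\C\to M$. After rescaling, the bound of Lemma \ref{lem:morrey} is at most $\rho E_0+16\rho^2(L_k+E_0)/R_k$. Therefore
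\begin{equation}\label{eq:bubble}
|dv|\le2,\quad |dv(0)|=1,\quad E^\pi(v)\le E_0,\quad
\int_{D_\rho(z)}|\alpha_v|\le\rho E_0\ \text{ for all }z,\rho.
\end{equation}
Lemma \ref{lem:linear} with $h=0$ now gives $1\le C(E_0^{1/2}+E_0)$, with $C$ depending only on the triad. This is impossible for small $E_0$. Hence the proposition holds for some $E_0=\e_0>0$.

Return to a general $E_0<T_\lambda$ and the map $v$. For large $|z|$ the $\pi$-energy of $v$ on $D_{|z|/2}(z)$ is less than $\e_0$. The case just proved and \eqref{eq:bubble} show that $|z||dv(z)|$ is bounded. Thus $v(e^{2\pi z})$ has bounded derivative on $[0,\infty)\times S^1$, and by Stokes' formula its action is $E^\pi(v)$. If this is positive, Theorem \ref{thm:OW}(2) gives a closed orbit of period $E^\pi(v)<T_\lambda$, which is impossible. So $\zeta_v=0$ and $\alpha_v$ is entire. Then \eqref{eq:bubble} gives $1=|\alpha_v(0)|\le E_0/(\pi\rho)$ for every $\rho$, a contradiction.
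\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We have $|dw|\le C(1+N)$ on $D_{1/2}$. If $N\le1$, Lemma \ref{lem:linear} with $h=0$ gives $|\nabla^kdw(0)|\le C_kN$. If $N\ge1$, apply Theorem \ref{thm:OW}(1) to $w(z/(2N))$ on $D_1$ to get $|\nabla^kdw(0)|\le C_kN^{k+1}$.
\end{proof}

\section{Asymptotic behavior without a derivative bound}

In Sections 4--6 we assume Hypothesis \ref{hypo}, and constants may depend on $w$. Put
$$
E(\tau)=\int_{[\tau,\infty)\times S^1}|\zeta|^2,\qquad \eta(\tau)=E(\tau/2)+e^{-\pi\tau}.
$$
Both functions decrease to zero. Stokes' formula gives
\begin{equation}\label{eq:mean}
\int_{S^1}\alpha(\tau,t)\,dt=T-E(\tau)-iQ.
\end{equation}
On $\R\times S^1=\C/i\Z$ define
$$
G(z)=\tfrac12(\coth\pi z-\operatorname{sgn}\tau),\qquad \beta=G*|\zeta|^2,
$$
where $|\zeta|^2$ is extended by zero. For $\pm\tau>0$ we have
\begin{equation}\label{eq:series}
G(z)=\pm\sum_{m\ge1}e^{\mp2\pi mz}.
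\end{equation}
Moreover $|G|\le C/|z|$ near $0$, and $|G|\le Ce^{-2\pi|\tau|}$ elsewhere. Since $|\zeta|^2$ is integrable and locally bounded, $\beta$ is continuous.

\begin{lem}\label{lem:rep}
There is an entire function $P$ with $P(0)=0$ such that $h=T-iQ+P(e^{2\pi z})$ satisfies
\begin{equation}\label{eq:rep}
\alpha=h-E(\tau)+\beta+O(e^{-2\pi\tau})\qquad(\tau\ge\tfrac12).
\end{equation}
For $\tau=\Re z\ge1$ and $0<\rho\le\frac12$,
\begin{align}
\frac1\rho\int_{D_\rho(z)}|\alpha-h|&\le C\eta(\tau),\label{eq:local}\\
\int_{[\tau,\infty)\times S^1}|\alpha-h+E|&\le C\eta(\tau).\label{eq:tail}
\end{align}
\end{lem}

\begin{proof}
The function $G-\mathbf 1_{\{\tau<0\}}=\frac12(\coth\pi z-1)$ has $\bar z$-derivative equal to half the Dirac mass at $0$. Its convolution with $|\zeta|^2$ is $\beta-E$. By \eqref{eq:alpha}, $\alpha-\beta+E$ is therefore holomorphic for $\tau>0$, and it has a Laurent expansion in $e^{2\pi z}$. By \eqref{eq:series}, $\beta$ has mean zero on each circle, so \eqref{eq:mean} shows that the constant term is $T-iQ$. The positive powers define $P$, and the negative powers sum to $O(e^{-2\pi\tau})$. This proves \eqref{eq:rep}.

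For $z'=\tau'+it'$, the bounds on $G$ give
\begin{align*}
\int_{D_\rho(z)}|G(\cdot-z')|&\le C\rho\, e^{-2\pi|\tau-\tau'|},\\
\int_{[\tau,\infty)\times S^1}|G(\cdot-z')|&\le C\min\{1,e^{-2\pi(\tau-\tau')}\}.
\end{align*}
Multiply by $|\zeta(z')|^2$ and integrate separately over $\tau'\le\tau/2$ and $\tau'\ge\tau/2$. Together with \eqref{eq:rep}, this gives \eqref{eq:local} and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
The existence of $P$ follows from \eqref{eq:local}. If $P(u)=\sum c_mu^m$, then for $m\ge1$ the $m$-th Fourier coefficient of $h(\tau+i\,\cdot)$ is $c_me^{2\pi m\tau}$. This shows that $P$ is unique.

(1) Let $v_k(z)=w(z_k+r_kz)$. On compact subsets of $U$, the $\pi$-energy of $v_k$ tends to zero, and so does the $L^1$-norm of $\alpha_{v_k}-h_k$, by \eqref{eq:local}. Theorem \ref{thm:apriori} gives local bounds on all derivatives of $v_k$. Pass to a subsequence with $v_k\to v$ and $h_k\to F'$. Then $\zeta_v=0$ and $\alpha_v=F'$, that is, $dv=d(\Im F)\otimes X$. Hence $\phi^{-\Im F}(v)$ is constant, as required.

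(2) If $P=0$, then \eqref{eq:local} and Theorem \ref{thm:apriori}, applied to discs of radius $\frac12$ with $\tau$ large, show that $dw$ is bounded. Boundedness clearly implies the third condition. Finally, by \eqref{eq:series} every Fourier coefficient of $\beta(\tau,\cdot)$ has modulus at most $E(0)$. Taking the real part of \eqref{eq:rep}, we get
$$
\int_{S^1}\lambda(w_t)e^{-2\pi imt}\,dt=\tfrac12c_me^{2\pi m\tau}+O(1)\qquad(m\ge1).
$$
The third condition therefore forces every $c_m$ to vanish.
\end{proof}

\section{Convergence for nonzero action}\label{sec:nonzero}

The assumptions on $\gamma$ in Theorem \ref{thm:nonzero} are used only through the following inequality, which is proved in Appendix \ref{app}.

\begin{prop}\label{prop:loj}
Let $\gamma$ be a closed Reeb orbit of period $T\ne0$. Suppose that $\gamma$ is Morse--Bott or that $\lambda$ is real analytic near $\gamma$. Then there are $\theta\in(0,\frac12]$, $C>0$ and a $C^1$-neighborhood $\CU$ of the loop $t\mapsto\gamma(Tt)$ such that
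$$
\Big|T-\int_{S^1}x^*\lambda\Big|^{1-\theta}\le C\int_{S^1}|\Pi\dot x|\,dt\qquad\text{for all }x\in\CU.
$$
In the Morse--Bott case one can take $\theta=\frac12$.
\end{prop}

When $Q\ne0$, the path of loops $w(\tau,\cdot)$ has infinite length. We show that its length becomes finite in a rotating frame.

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Put $x_\tau(t)=w(\tau,t+Q\tau/T)$. Choose $s_k\to\infty$ such that $w(s_k,t)\to\gamma(Tt)$ and $Qs_k/T$ converges in $\R/\Z$. Then $x_{s_k}$ converges to a loop $x_\infty(t)=\gamma(c+Tt)$. Let $\CU$ and $\theta$ be given by Proposition \ref{prop:loj} for this loop.

The Reeb component of $\del_\tau x_\tau$ is $\Im\alpha+\frac QT\Re\alpha$. This expression vanishes when $\alpha$ is replaced by $h=T-iQ$. Hence $|\del_\tau x_\tau|\le C(|\zeta|+|\alpha-h|)$. Put
$$
\nu(\tau)=\|\zeta(\tau,\cdot)\|_{L^2(S^1)},\qquad d_1(x,x')=\int_{S^1}\dist(x(t),x'(t))\,dt,
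$$
so that $E'=-\nu^2$. By \eqref{eq:tail}, for $1\le a\le b$,
\begin{equation}\label{eq:length}
d_1(x_a,x_b)\le C\int_a^b(\nu+E)\,d\tau+C\eta(a).
\end{equation}

Suppose that $x_\tau\in\CU$ for $a\le\tau\le b$. Since $\int x_\tau^*\lambda=T-E(\tau)$, Proposition \ref{prop:loj} gives
\begin{equation}\label{eq:diffineq}
E^{1-\theta}\le C\nu\qquad\text{on }[a,b].
\end{equation}
In particular $E\le C\nu$. Where $E>0$ we also get $-(E^\theta)'=\theta E^{\theta-1}\nu^2\ge\nu/C$. If $E$ vanishes at some time, then $E$ and $\nu$ vanish from that time on. In either case $\int_a^b\nu\le CE(a)^\theta$, and \eqref{eq:length} becomes
\begin{equation}\label{eq:trap}
d_1(x_a,x_b)\le C_1\eta(a)^\theta,
\end{equation}
with $C_1$ independent of $a$ and $b$.

All derivatives of $w$ are bounded, by Theorems \ref{thm:principal}(2) and \ref{thm:OW}(1). By the Arzel\`a--Ascoli theorem there is thus $\e>0$ such that $d_1(x_\tau,x_\infty)\le\e$ implies $x_\tau\in\CU$. Take $a=s_k$ so large that $d_1(x_a,x_\infty)+C_1\eta(a)^\theta<\e$. By \eqref{eq:trap}, there cannot be a first $b>a$ with $d_1(x_b,x_\infty)=\e$. So $x_\tau\in\CU$ for all $\tau\ge a$. Applying \eqref{eq:trap} on $[\tau,s_l]$ and letting $l\to\infty$, we obtain
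$$
d_1(x_\tau,x_\infty)\le C_1\eta(\tau)^\theta\qquad(\tau\ge a).
$$

By \eqref{eq:diffineq}, $E'\le-E^{2-2\theta}/C$ on $[a,\infty)$. Hence $E$ and $\eta$ decay exponentially if $\theta=\frac12$, and are $O(\tau^{-1/(1-2\theta)})$ otherwise. Finally, all derivatives of $u(\tau,t)=x_\tau(t)-x_\infty(t)$ are bounded. The Gagliardo--Nirenberg inequality therefore gives $\|u\|_{C^k}\le C_k\|u\|_{L^1}^{1/2}$ on each $[s,s+1]\times S^1$. Thus $u=O_\infty(\eta^{\theta/2})$, and undoing the rotation proves the theorem.
\end{proof}

\section{Convergence for zero action}

In this section the puncture is regular and $T=0$, so that $h=-iQ$. We prove Theorem \ref{thm:zero}.

\subsection{Exponential decay}

We need the following inequality with its sharp constant. It is also proved in Appendix \ref{app}.

\begin{lem}\label{lem:iso}
Every loop $x:S^1\to M$ of sufficiently small length $\ell$ satisfies
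$$
\Big|\int_{S^1}x^*\lambda\Big|\le\frac{1+C\ell}{4\pi}\int_{S^1}|\Pi\dot x|^2\,dt,
$$
where $C$ depends only on the triad.
\end{lem}

By Theorem \ref{thm:OW}(2), the length $\ell(\tau)$ of $w(\tau,\cdot)$ tends to zero. The integral of $\lambda$ over this loop is $-E(\tau)$. For large $\tau$, Lemma \ref{lem:iso} therefore gives
\begin{equation}\label{eq:4pi}
E'\le-(4\pi-C\ell)E.
\end{equation}
It follows first that $E=O(e^{-2\pi\tau})$ and $\eta=O(e^{-\pi\tau})$. By Lemma \ref{lem:linear} and \eqref{eq:local}, $|\zeta|+|\alpha+iQ|=O(e^{-\pi\tau})$, so $\ell$ is integrable. Now \eqref{eq:4pi} yields $E=O(e^{-4\pi\tau})$, and Lemma \ref{lem:linear} gives $\zeta=O_\infty(e^{-2\pi\tau})$. The bounds on $G$ then give $\beta=O(e^{-2\pi\tau})$. By \eqref{eq:rep} and Lemma \ref{lem:linear}, $\alpha+iQ=O_\infty(e^{-2\pi\tau})$. This proves \eqref{eq:decay}.

It remains to prove \eqref{eq:shadow}, and it suffices to do so in the $C^0$-norm. Indeed, $u=w-\gamma(-Q\tau)$ satisfies
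$$
u_t=O_\infty(e^{-2\pi\tau}),\qquad u_\tau=-Q\big(X(w)-X(\gamma(-Q\tau))\big)+O_\infty(e^{-2\pi\tau}),
$$
so the estimates for its derivatives follow by induction.

\subsection{The case $|Q|\Lambda<4\pi$}\label{subsec:slow}

The center of mass of the loop $w(\tau,\cdot)$ follows the Reeb flow more accurately than its individual points do. Extend $X$ and $J$ smoothly to $\R^d$, and let $R$ be a smooth retraction of a neighborhood of $M$ onto $M$. For large $\tau$ put
$$
\e=e^{-2\pi\tau},\qquad m(\tau)=\int_{S^1}w\,dt,\qquad c(\tau)=R(m(\tau)).
$$
Since $w-m=O(\e)$ has mean zero, $\int f(w)\,dt=f(m)+O(\e^2)$ for every smooth $f$. Taking $f=R$ gives $m-c=O(\e^2)$. Write
$$
w_\tau=-J(w)w_t+(b-Q)X(w),\qquad b=\Im\alpha+Q.
$$
Both $w_t$ and $b$ are $O(\e)$ and have mean zero, the latter by \eqref{eq:mean}. So the means of $J(w)w_t$ and $bX(w)$ are $O(\e^2)$. Hence $\dot m=-QX(m)+O(\e^2)$, and
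$$
\dot c+QX(c)=O(e^{-4\pi\tau}).
$$

Choose $\Lambda'>\Lambda$ with $|Q|\Lambda'<4\pi$, so that $|d\phi^s|\le Ce^{\Lambda'|s|}$. The path $\sigma\mapsto\phi^{Q(\sigma-\tau)}(c(\sigma))$, $\sigma\ge\tau$, starts at $c(\tau)$ and has length at most
$$
C\int_\tau^\infty e^{|Q|\Lambda'(\sigma-\tau)}e^{-4\pi\sigma}\,d\sigma\le Ce^{-4\pi\tau}.
$$
It follows that $p=\lim_{\sigma\to\infty}\phi^{Q\sigma}(c(\sigma))$ exists and that the path ends at $\phi^{-Q\tau}(p)$. Since $w-c=O(\e)$, \eqref{eq:shadow} holds with $\gamma(s)=\phi^s(p)$.

\subsection{The case of dimension three}\label{subsec:three}

Here we find a Reeb trajectory that is enclosed by the thin tube $w([\tau_0,\infty)\times S^1)$.

If $E$ vanishes at some time, then from that time on $w(\tau,0)$ moves along one Reeb trajectory with velocity $(-Q+O(e^{-2\pi\tau}))X$, and \eqref{eq:shadow} follows by integration. So assume that $E>0$ everywhere.

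Fix $a>0$ with $|Q|a<\delta_0/2$. Put $\tau_k=ka$, $p_k=w(\tau_k,0)$ and $\e_k=e^{-2\pi\tau_k}$. We consider only large $k$. By \eqref{eq:decay} and Gronwall's inequality,
\begin{equation}\label{eq:step}
\dist\big(w(\tau,t),\phi^{-Q(\tau-\tau_k)}(p_k)\big)\le C\e_k\qquad(\tau_k\le\tau\le\tau_{k+1}).
\end{equation}
Hence the map
$$
f_k=\pr_{p_k}\circ\, w:[\tau_k,\tau_{k+1}]\times S^1\to\xi_{p_k}
$$
is defined, and $|f_k|\le C\e_k$. Orient the plane $\xi_{p_k}$ by $d\lambda$. By \eqref{eq:box}, $f_k^*d\lambda_{p_k}=w^*d\lambda\ge0$, so the Jacobian of $f_k$ is nonnegative. Let $y_k=f_k(\tau_k,\cdot)$ and $y_k'=f_k(\tau_{k+1},\cdot)$ be the boundary loops.

For a smooth plane loop $y$, let $\Omega(y)$ be the set of points $q$ off the loop with winding number $\wind(y,q)<0$. This set is open and lies in the convex hull of $y$. Green's formula and \eqref{eq:box} give
$$
\int\wind(y_k,\cdot)\,d\lambda_{p_k}=\int_{S^1}y_k^*\lambda_{p_k}=-E(\tau_k)<0.
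$$
So $Z_k=\overline{\Omega(y_k)}$ is a nonempty compact subset of $\{|y|\le C\e_k\}$. If $q$ is a regular value of $f_k$ lying on neither boundary loop, then
$$
\wind(y_k',q)-\wind(y_k,q)=\#f_k^{-1}(q)\ge0.
$$
Such points are dense by Sard's theorem. Therefore
\begin{equation}\label{eq:nested}
\Omega(y_k')\subset Z_k.
\end{equation}

Consider the holonomy map $\psi_k=\pr_{p_k}\circ\exp_{p_{k+1}}$. By \eqref{eq:step}, it is defined on a disc about $0\in\xi_{p_{k+1}}$ whose radius is independent of $k$. It has uniformly bounded derivatives and satisfies $\psi_k^*d\lambda_{p_k}=d\lambda_{p_{k+1}}$. On a smaller disc, again of radius independent of $k$, it is thus an orientation preserving embedding, and so it preserves winding numbers. Since $\pr_{p_k}$ is constant along Reeb segments in its flow box, $\psi_k\circ y_{k+1}=y_k'$. Now \eqref{eq:nested} gives $\psi_k(Z_{k+1})\subset Z_k$.

An inverse limit of nonempty compact Hausdorff spaces is nonempty. So there are points $q_k\in Z_k$ with $\psi_k(q_{k+1})=q_k$ for all large $k$. Put $\hat p_k=\exp_{p_k}q_k$. Then $\dist(\hat p_k,p_k)\le C\e_k$, and
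$$
\hat p_{k+1}=\Phi_{p_k}(s_k,q_k)=\phi^{s_k}(\hat p_k)\quad\text{for some }|s_k|<\delta_0.
$$
Thus all the $\hat p_k$ lie on one Reeb trajectory. By \eqref{eq:step}, $\hat p_{k+1}$ is within $C\e_k$ of $\Phi_{p_k}(-Qa,0)$, so $s_k=-Qa+O(\e_k)$. Since $\sum_{l\ge k}\e_l\le C\e_k$, the trajectory has a parametrization $\gamma$ with $\hat p_k=\gamma(-Q\tau_k+O(\e_k))$. Together with \eqref{eq:step}, this gives \eqref{eq:shadow} and completes the proof of Theorem \ref{thm:zero}. \qed

\section{Nonconvergent instantons in higher dimensions}\label{sec:example}

We prove Theorem \ref{thm:sharp}. We choose $J$ so that the error of order $e^{-4\pi\tau}$ in Subsection \ref{subsec:slow} is a prescribed vector field. This error then keeps the instanton moving around a heteroclinic cycle.

\subsection{The contact triad}

Let $\omega$ be the standard symplectic form on the torus $(\R/2\pi\Z)^{2n}$, whose first pair of coordinates we call $(x,y)$. Let $M$ be a principal $\R/4\pi^2\Z$-bundle over this torus with a connection form $\vartheta$ such that $d\vartheta=\omega$. Put
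$$
g=\sin x\sin y,\qquad H=2+g,\qquad \lambda=\vartheta/H.
$$
The Reeb field projects to the vector field $V$ defined by $V\rfloor\omega=-dH$, namely
$$
V=-\sin x\cos y\,\del_x+\cos x\sin y\,\del_y.
$$
The symmetric part of $DV$ has norm $|\cos x\cos y|\le1$. So the time $s$ map of $V$ has derivative of norm at most $e^{|s|}$, with equality at the origin. The map $d\phi^s$ preserves $X$ and $\xi$, and $\xi$ projects isomorphically to the tangent spaces of the torus. Hence $\Lambda=1$, whatever $J$ is.

Let $M_0$ be the part of $M$ over $(\R/2\pi\Z)^2\times\{0\}$. It has the contact form $\lambda_0=\lambda|_{M_0}$, with contact structure $\xi_0$ and Reeb field $X_0$. Let $u'\in\C^{n-1}$ denote the remaining coordinates, and $\langle\cdot,\cdot\rangle$ the real inner product. Radial parallel transport identifies the region $|u'|<1$ with $M_0\times\{|u'|<1\}$, and $\vartheta$ with $\vartheta|_{M_0}+\frac12\langle iu',du'\rangle$. In terms of $u=H^{-1/2}u'$ we get
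$$
\lambda=\lambda_0+\tfrac12\langle iu,du\rangle\qquad\text{on }M_0\times\{|u|<\tfrac12\}.
$$
In this region $X=X_0$. We identify $\xi\cong TM/\R X$ with $\xi_0\oplus\C^{n-1}$, where $d\lambda$ becomes $d\lambda_0\oplus\omega_0$ with $\omega_0(v,v')=\langle iv,v'\rangle$.

Let $W$ be the section of $\xi_0$ that lifts $-\cos x\,\del_x-\cos y\,\del_y$. Define
$$
A(Y,v)=\big(Y-\langle u,v\rangle W,\ v+d\lambda_0(W,Y)\,iu\big).
$$
This map is symplectic. Indeed, in the pairing of $A(Y,v)$ with $A(Y',v')$, the first summand produces the additional term
$$
\langle u,v'\rangle\, d\lambda_0(W,Y)-\langle u,v\rangle\, d\lambda_0(W,Y'),
$$
and the second produces its negative, because $\omega_0(v,iu)=\langle u,v\rangle$. Choose a compatible complex structure $J_0$ on $\xi_0$, and set $J=A(J_0\oplus i)A^{-1}$ for $|u|\le\frac13$. Since compatible complex structures form a contractible space, $J$ extends to one on all of $\xi$.

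\subsection{The instantons}

Fix $u_0\in\C^{n-1}$ with $|u_0|=\frac14$. Put $u=e^{-2\pi z}u_0$ and $\e(\tau)=2\pi|u|^2=\frac\pi8e^{-4\pi\tau}$. Let $q:[0,\infty)\to M_0$ be any solution of
\begin{equation}\label{eq:q}
\dot q=-QX_0(q)+\e(\tau)W(q),
\end{equation}
and let $w(\tau,t)=(q(\tau),u)$. Then
$$
\Pi w_\tau=A(0,-2\pi u),\qquad \Pi w_t=A(0,-2\pi iu),\qquad
w^*\lambda=-Q\,d\tau-\pi|u|^2dt.
$$
So $\Pi w_t=J\Pi w_\tau$, and $w^*\lambda\circ j=-\pi|u|^2d\tau+Q\,dt$ is closed. Thus $w$ is a contact instanton with bounded derivative, $\pi$-energy $\pi/16$, action $0$ and charge $Q$.

Equation \eqref{eq:q} projects to the system
\begin{equation}\label{eq:ode}
\dot x=Q\sin x\cos y-\e\cos x,\qquad \dot y=-Q\cos x\sin y-\e\cos y,
\end{equation}
and every solution of \eqref{eq:ode} lifts to one of \eqref{eq:q}. Exchanging $x$ and $y$ changes the sign of $Q$, so we may assume $Q\ge4\pi$. The system is invariant under the quarter turn $(x,y)\mapsto(\pi-y,x)$ of the square $S=[0,\pi]^2$.

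\begin{lem}\label{lem:corner}
If $Q\ge4\pi$, no solution of \eqref{eq:ode} that stays in $S$ converges to a corner of $S$.
\end{lem}

\begin{proof}
By symmetry, suppose that $x,y\ge0$ and $(x,y)\to(0,0)$. For large $\tau$ we have $\dot x\ge Qx/2-\e$ and $\dot y\le-Qy/2$. Integrating these inequalities shows that $\kappa=Q(x+y)$ is integrable. Since $\cos x\sin y\ge(1-x-y)y$ near the corner, for large $\tau$ we have
$$
\dot y\le-(4\pi-\kappa)y-\e/2.
$$
The derivative of $y\exp(4\pi\tau-\int_0^\tau\kappa)$ is then at most $-\frac\pi{16}\exp(-\int_0^\infty\kappa)$. So $y$ eventually becomes negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The vector field \eqref{eq:ode} points strictly outward along each closed side of $S$. So the solution that equals $(0,0)$ at time $k$ lies in $S$ for $0\le\tau\le k$. Since $|\dot g|\le2\e$, it satisfies $0\le g\le e^{-4\pi\tau}$ there. Letting $k\to\infty$ along a subsequence, we obtain a solution on $[0,\infty)$ that stays in $S$ and has $g\to0$. Let $w$ be a corresponding instanton.

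Suppose that $\dist(w(\tau,0),\gamma(\R))\to0$ for some Reeb trajectory $\gamma$. The function $g$ is constant along $\gamma$, so it vanishes there. The $(x,y)$-projection of $\gamma$ therefore lies in one of the four $V$-invariant circles $x=0$, $x=\pi$, $y=0$, $y=\pi$. Hence our solution approaches one side of $S$, and after some quarter turns we may assume $y\to0$.

For each $\delta>0$ and all sufficiently large $\tau$, the derivative $\dot x$ is then bounded below by a positive constant whenever $\delta\le x\le\pi-\delta$. So $x\to0$ or $x\to\pi$. This contradicts Lemma \ref{lem:corner}.
\end{proof}

\appendix

\section{Isoperimetric inequalities for the contact action}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:loj}]
Let $\Sigma$ be a small hypersurface through $\gamma(0)$ transverse to $X$, identified with a ball about $0\in\R^{2n}$. In the analytic case we choose $\Sigma$ and its coordinates to be analytic. Put $\sigma=\lambda|_\Sigma$. The local diffeomorphism $\Phi(s,y)=\phi^s(y)$ satisfies $\Phi^*\lambda=ds+\sigma$. Write the return map as $\psi(y)=\phi^{r(y)}(y)$ with $r(0)=T$. Then $\psi^*\sigma=\sigma+dr$. Near $0$ define
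$$
f(y)=r(y)+\int_{[\psi(y),y]}\sigma,
$$
where the integral is over the straight segment from $\psi(y)$ to $y$. We have $f(0)=T$. The differential of the integral is the endpoint term $\sigma-\psi^*\sigma$, which cancels $dr$, plus an integral of $d\sigma$ along the segment. Hence
\begin{equation}\label{eq:df}
|df(y)|\le C|\psi(y)-y|.
\end{equation}
We claim that near $0$, for a suitable $\theta\in(0,\frac12]$,
\begin{equation}\label{eq:f}
|f(y)-T|^{1-\theta}\le C|\psi(y)-y|.
\end{equation}

In the analytic case $f$ is real analytic. The {\L}ojasiewicz gradient inequality \cite{Lo} states that such a function satisfies $|f-f(0)|^{1-\theta}\le C|df|$ near $0$ for some $\theta\in(0,\frac12]$. With \eqref{eq:df}, this gives \eqref{eq:f}.

In the Morse--Bott case let $F$ be the fixed point manifold of $\psi$. Since $d\psi-\mathrm{id}$ is injective on the normal spaces of $F$, we have $\dist(y,F)\le C|\psi(y)-y|$ near $0$. By \eqref{eq:df}, $df=0$ along $F$, so $f=T$ on $F$ near $0$. Taylor's formula gives $|f(y)-T|\le C\dist(y,F)^2$, and \eqref{eq:f} follows with $\theta=\frac12$.

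Now let $x$ be $C^1$-close to $t\mapsto\gamma(Tt)$, and put $\ell=\int|\Pi\dot x|\,dt\le1$. After a small rotation of the parameter, $x(0)\in\Sigma$. We can lift $x$ as $x(t)=\Phi(s(t),y(t))$ for $0\le t\le1$, with $s(0)=0$ and $(s(t),y(t))$ close to $(Tt,0)$. Put $y_1=y(1)$. Since $x$ is closed, $s(1)=r(y_1)$ and $y(0)=\psi(y_1)$.

The map $\Pi\circ d\phi^s$ is injective on $T\Sigma$, so $|\dot y|\le C|\Pi\dot x|$. Thus the path $y$ has length at most $C\ell$, and $|\psi(y_1)-y_1|\le C\ell$. This path and the segment $[\psi(y_1),y_1]$ together bound a cone of area at most $C\ell^2$. By Stokes' formula,
$$
\int x^*\lambda=r(y_1)+\int y^*\sigma=f(y_1)+O(\ell^2).
$$
With \eqref{eq:f}, we get $|T-\int x^*\lambda|\le C\ell^{1/(1-\theta)}+C\ell^2\le C\ell^{1/(1-\theta)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
Put $p=x(0)$ and $y=\pr_p\circ\,x$. Then $y(0)=0$ and $|\dot y|\le(1+C\ell)|\Pi\dot x|$. By \eqref{eq:box}, $\int x^*\lambda$ is the integral of $d\lambda_p$ over the cone on $y$ with vertex $0$. The cone has area at most $\int|\dot y|^2$, and on it $d\lambda_p$ differs by $O(\ell)$ from the constant form $\omega_p=d\lambda|_{\xi_p}$. The $\omega_p$-area of the cone is $\frac12\int\omega_p(y-\bar y,\dot y)\,dt$, where $\bar y$ is the mean of $y$. By Wirtinger's inequality its modulus is at most $\frac1{4\pi}\int|\dot y|^2$. The lemma follows.
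\end{proof}

\end{document}
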